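# UNITARY INTERACTIONS OF MASS DIMENSION ONE DARK MATTER

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local fermions of spin one half and mass dimension one are well understood as free fields, but it has remained open which of their interactions conserve probability. We determine all Lorentz invariant, power-counting renormalisable interactions that do so, for any number of flavours, scalars and gauge fields, and any positive Poincaré invariant Fock inner product. They form an explicit family. An exact local map transmutes each member into a Hermitian theory of fermions of dimension three-half, so each is local and unitary to all orders of perturbation theory. The family contains non-Abelian dark gauge fields and a coupling to the Higgs doublet. It contains no four-fermion interaction and no independent Higgs portal.

## 1. Introduction: Darkness and unitarity

Dark matter must interact feebly with the known particles, and whatever interactions it has must conserve probability. Fermions of mass dimension one were proposed to explain the first property [1]. This paper concerns the second, which turns out to fix the form of their interactions.

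Ahluwalia, Lee, Schritt and Watson [2] built two such fields, Erebus and Nyx, from eigenspinors of charge conjugation (Elko), and reported canonical equal-time anticommutators for the free fields. They also proposed a dark gauge field, Shakti, and conjectured a map $\mathcal A$ between the Lagrangians of fields of dimension three-half and one. Their fields were later found to single out an axis [3]. Lorentz covariance was recovered, with the same Klein–Gordon Lagrangian, by doubling the number of states [4,5]. We use the names Erebus and Nyx for these covariant fields.

Less is known about interactions. The usual quartic self-coupling and Higgs portal are pseudo-Hermitian, and the form they are known to conserve is indefinite [4–6]. The growth of four-fermion amplitudes with energy was noted in [7,8]. The closest earlier result is that of de Gracia, da Rocha, Bueno Rogerio and Lee [9]. They fix one inner product, test a list of vertices on the free fields, and find a single derivative coupling to a real scalar that is both Hermitian and renormalisable. They reject minimal gauge coupling. How to accommodate the Higgs doublet has remained unclear [10].

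We construct a family of interacting theories that are unitary to all orders, and then prove that there are no others in the class defined below. The construction adapts the elimination of auxiliary spinor components known from second-order formulations of the Dirac theory [11,12]. There one chirality is eliminated, and the Higgs couplings become non-polynomial. Here the eliminated chirality depends on the flavour, and the Lagrangian stays polynomial. An earlier proposal for $\mathcal A$, based on a mapping of classical spinors, is [13].

## 2. A family of interacting quantum fields

*Background—* We use the Majorana representation. The matrices $\gamma^\mu$ and $\gamma^5$ are imaginary, $\gamma^0$ and $\gamma^0\gamma^5$ are antisymmetric, and $\gamma^0\gamma^\mu$ is symmetric. A star denotes entrywise complex conjugation, and a dagger on a field acts on each component. The projectors $P_{L,R}=(1\mp\gamma^5)/2$ obey $P_L^*=P_R$.

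Split a flavour space $W=\mathbb C^N$ into coordinate subspaces $W_L\oplus W_R$, with projectors $\pi_L$ and $\pi_R$. For $W$-valued spinors put

$$(a,b)=a^T\gamma^0b,\qquad \Pi_+=P_L\pi_L+P_R\pi_R,\qquad \Pi_-=1-\Pi_+ .$$

The pairing is Lorentz invariant, and symmetric on anticommuting spinors. The $\Pi_\pm$ are orthogonal projectors, and

$$\Pi_+^*=\Pi_-,\quad \gamma^\mu\Pi_+=\Pi_-\gamma^\mu,\quad (\Pi_\pm a,b)=(a,\Pi_\pm b),\quad (\gamma^\mu a,b)=-(a,\gamma^\mu b). \tag{1}$$

The dark field is an anticommuting field $\chi=\Pi_+\chi$ with

$$\mathcal L_0=\tfrac12(\partial^\mu\chi,\partial_\mu\chi)-\tfrac12(\chi,m^2\chi), \tag{2}$$

where $m$ is a positive diagonal matrix. Its propagator is $i\Pi_+/(p^2-m^2+i0)$, so it has mass dimension one. We assume no relation between the dual $\chi^T\gamma^0$ and the Hermitian adjoint.

For $\dim W_L=\dim W_R=1$, the two chiral halves form one four-component field $n$, which is Nyx. Two Nyx fields of equal mass give Erebus and its dual,

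$$e=(n_1+in_2)/\sqrt2,\qquad \tilde e=(n_1-in_2)^T\gamma^0/\sqrt2 .$$

*The most general Lagrangian density—* The ordinary sector consists of real scalars $\phi_k$, gauge fields $A^r_\mu$ of a compact group, and fermions $\psi$ of dimension three-half in Majorana notation. Its Lagrangian $\mathcal L_{\rm ord}$ is Hermitian, renormalisable and anomaly free. We expand about $\phi=0$, with diagonal non-negative masses. On $\chi$ the covariant derivative is $D_\mu=\partial_\mu+A^r_\mu t_r$. Invariance of (2) requires the $t_r$ to be antisymmetric and to commute with $m$ and $\pi_L$.

Call $\mathcal L$ *admissible* if it is Lorentz and gauge invariant and equals $\mathcal L_{\rm ord}+\mathcal L_0$ plus polynomial terms that contain $\chi$, are at least cubic in the fields, and have dimension at most four. The coefficients may be complex, and no discrete symmetry is assumed.

Up to total derivatives, the possible terms besides the covariantised (2) are of the types

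$$\phi\chi D\chi,\quad \phi\chi\chi,\quad F\chi\chi,\quad \phi\psi\chi,\quad \phi\phi\chi\chi,\quad \chi^4 .$$

We collect the coefficients of the first two types in one gauge covariant matrix

$$\mathcal Y=\phi_k(S_kP_L+S_k'P_R),\qquad \Pi_-\mathcal Y\Pi_-=0, \tag{3}$$

with symmetric flavour matrices $S_k,S'_k$, and define

$$\mathcal D\chi=m^{-1/2}\,(i\gamma^\mu D_\mu-\Pi_-\mathcal Y)\,m^{1/2}\chi .$$

Every admissible Lagrangian can then be written as

$$\mathcal L=\mathcal L_{\rm ord}+\tfrac12(\mathcal D\chi,\mathcal D\chi)-\tfrac12(\chi,m^2\chi)-\tfrac12(m^{1/2}\chi,\mathcal Y\,m^{1/2}\chi)+\mathcal R(\chi). \tag{4}$$

Indeed, the block $\Pi_-\mathcal Y\Pi_+$ supplies the general $\phi\chi D\chi$ term, and $\Pi_+\mathcal Y\Pi_+$ the general $\phi\chi\chi$ term. The square also produces particular $F\chi\chi$ and $\phi\phi\chi\chi$ terms. The remainder $\mathcal R$ is an arbitrary invariant combination of the last four types.

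*Construction of the transmuting map—* For an unconstrained $W$-valued spinor $\Psi$ of dimension three-half, consider

$$\mathcal L'=\mathcal L_{\rm ord}+\tfrac12\big(\Psi,(i\gamma^\mu D_\mu-m-\mathcal Y)\Psi\big)+\mathcal R(m^{-1/2}\Pi_+\Psi). \tag{5}$$

Write $\Psi=m^{1/2}\chi+m^{-1/2}\omega$ with $\omega=\Pi_-\omega$. By (1) and (3), the middle term is, up to a total derivative,

$$(\omega,\mathcal D\chi)-\tfrac12(\omega,\omega)-\tfrac12(\chi,m^2\chi)-\tfrac12(m^{1/2}\chi,\mathcal Y\,m^{1/2}\chi).$$

Completing the square with $\omega=\mathcal D\chi+\varpi$ gives

$$\mathcal A:\quad \Psi=m^{1/2}\chi+m^{-1/2}(\mathcal D\chi+\varpi),\qquad \mathcal L'=\mathcal L-\tfrac12(\varpi,\varpi). \tag{6}$$

This map and its inverse are local and polynomial. It is triangular with a constant diagonal, so its Jacobian is constant. The field $\varpi$ neither propagates nor couples. Hence $\mathcal L$ and $\mathcal L'$ have the same Green functions of $\chi$ and the ordinary fields, to all orders.

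*The positive inner products—* Canonical quantisation splits the free $\Psi$ into an annihilation part $\Psi^a$ and a creation part $\Psi^c$, and fixes their anticommutator. It does not say which operator is the adjoint of which.

We allow the Fock extension of any positive Poincaré invariant inner product on the dark one-particle states, while ordinary fields keep their usual adjoints. At each mass, these states form an irreducible spin one half representation tensored with a flavour space. By Schur's lemma, the choices therefore correspond to the positive Hermitian flavour matrices $K$ that commute with $m$:

$$(\Psi^a)^\dagger=K\Psi^c,\qquad (\Psi^c)^\dagger=K'\Psi^a,\qquad K'=(K^*)^{-1}. \tag{7}$$

The second relation is the adjoint of the first.

*The unitary theories—* Suppose that $\mathcal R=0$ and that some positive $K$ commuting with $m$ obeys

$$K^TK=1,\qquad K^Tt_r^*K=t_r,\qquad K^T\mathcal Y^*K=\mathcal Y. \tag{8}$$

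Then $K'=K$, and $B=K^{1/2}$ satisfies $B^T=B^*=B^{-1}$. By (7), $\Phi=B\Psi$ is Hermitian. In terms of $\Phi$, the Lagrangian (5) keeps its form, with couplings $Bt_rB^{-1}$ and $B\mathcal YB^{-1}$. Both are real by (8). For example,

$$(B\mathcal YB^{-1})^*=B^{-1}\mathcal Y^*B=B(K^T\mathcal Y^*K)B^{-1}=B\mathcal YB^{-1}.$$

Thus (5) is a Hermitian gauge–Yukawa theory of Majorana fermions. The new fermions lie in a real representation and add no gauge anomaly. We now use the standard result that a Hermitian, anomaly-free gauge–Yukawa theory of dimension at most four is renormalisable, local and unitary in perturbation theory, with the usual infrared provisos [14]. By (6), the same holds for (4). This argument does not depend on the choice of vacuum.

Renormalisation preserves the dimension one description. The subspaces $\operatorname{ran}\Pi_-$ and $K^*\operatorname{ran}\Pi_+$ are complementary because $K^*>0$. By (1), (3) and (8), the kinetic, gauge and Yukawa terms pair each only with the other. Give them opposite charges. Only the mass term violates this charge, so the dimension four counterterms conserve it in a mass-independent scheme. The term quadratic in $\omega$ therefore keeps a constant coefficient. Eliminating $\omega$ from the bare Lagrangian again leaves a polynomial of dimension at most four, possibly with bilinear counterterms of lower dimension.

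The conditions on $\mathcal Y$ can be solved explicitly. The last equation of (8) says $S'_k=K^TS_k^*K$. Equation (3) then says that the bilinear form $S_k$ vanishes on each of the complementary subspaces $W_R$ and $K^*W_L$. So $\phi_kS_k$ is an *arbitrary* gauge invariant pairing of $W_R$ with $K^*W_L$.

## 3. An interlude

Before showing that these theories are the only ones, we must say what is demanded of a competitor. We need only the tree-level part of $S^\dagger S=1$, where $S=1+iT$. Away from poles, it reads $T=T^\dagger$.

Take all momenta as incoming, and give each dark leg a wave function with $\not p_iu_i=m_iu_i$. Let $T$ denote a tree amplitude of (5). Let $T^\star$ denote that of the conjugate Lagrangian, obtained by taking the adjoint with $\Psi^\dagger=\Psi$. On a bilinear, this conjugation replaces $(a,\mathcal Ob)$ by $(a,\mathcal O^*b)$. It leaves the free Lagrangian unchanged. By (7), $T=T^\dagger$ becomes

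$$T(u_1,u_2,\dots)=T^\star(K_1u_1,K_2u_2,\dots). \tag{9}$$

Here $K_i$ is $K$ for an outgoing dark leg, $K'$ for an incoming dark leg, and $1$ for an ordinary leg.

We call $\mathcal L$ *unitary at tree level* if, for some inner product (7), equation (9) holds

1. for two-to-two scattering at physical momenta away from poles;
2. for three-point amplitudes at complex on-shell momenta of zero sum, with each dark leg taken as incoming or outgoing.

The second condition follows if the cubic vertex, evaluated on free fields, is Hermitian up to a total derivative. Each frequency component of that statement is a polynomial identity on the real mass shells, and so extends to the complex ones. Hermiticity of the vertex is the usual first-order unitarity condition for a coupling switched on in a bounded region, and is the test applied in [9].

We shall use a high-energy limit, in the spirit of [15]. We assume no bound on the growth of amplitudes.

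## 4. Unitarity structure of the dark fields

*The classification—* **An admissible Lagrangian (4) is unitary at tree level if and only if $\mathcal R=0$ and (8) has a positive solution commuting with $m$. It is then unitary to all orders.**

Section 2 proved sufficiency. For necessity, assume (9) for some $K$, which need not obey $K^TK=1$. The main use of positivity is the following fact:

$$\Pi_-M\Pi_-\ \text{ is invertible on }\operatorname{ran}\Pi_-\ \text{ for } M=K,\ K^T,\ K'. \tag{10}$$

On shell, $\Pi_-\Psi$ is a derivative of $\chi$. So (10) says that the adjoint of a dimension one field always contains a derivative.

*Three-point amplitudes determine the cubic vertices—* The cubic vertices of (5) with a dark leg are $\tfrac12(\Psi,\mathcal O\Psi)+(\psi,\mathcal N\Psi)$, where

$$\mathcal O=i\gamma^\mu A_\mu^rt_r-\mathcal Y+\mathcal F,$$

$$\mathcal F=F^r_{\mu\nu}\gamma^\mu\gamma^\nu(d_rP_L+d_r'P_R)=\Pi_+\mathcal F\Pi_+,\qquad \mathcal N=\phi_k(\nu_kP_L+\nu'_kP_R)=\mathcal N\Pi_+ .$$

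The terms $\mathcal F$ and $\mathcal N$ come from $\mathcal R$. Consider any operator with these spinor structures and arbitrary flavour matrices, except that the coefficient of $\gamma^\mu A_\mu$ commutes with $m$. We show that it vanishes if its three-point amplitudes do.

Fix the flavours, with leg 1 dark. For a massive leg write $u_i=(1+\not p_i/m_i)x_i$, where $x_i=P_Lu_i$ is arbitrary.

For a scalar vertex $sP_L+s'P_R$ with $m_2>0$, the amplitude is

$$\Big(x_1,\Big[s-\frac{s'\not p_1\not p_2}{m_1m_2}\Big]x_2\Big).$$

For any three masses, the complex momenta $p_1,p_2$ can be chosen linearly independent. If the amplitude vanished with $s'\neq0$, multiplying the bracket by $\not p_1$ would give $\not p_2P_L\propto\not p_1P_L$, and hence $p_2\propto p_1$. So $s'=0$, and then $s=0$. If $m_2=0$, taking $u_2$ of each chirality in turn gives the same conclusion.

For a gauge vertex, choose the momentum $k$ and polarisation $\epsilon$ to span a totally null plane with $\not k\not\epsilon P_R=0$. Then $\not k\not\epsilon P_L$ is nonzero and traceless. The amplitude is

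$$a\,(u_1,\not\epsilon\,u_2)+b\,(x_1,\not k\not\epsilon\,x_2),$$

where $a$ and $b$ are the entries of $t_r$ and $d_r$, up to nonzero factors. If $m_1\neq m_2$, then $a=0$, and so $b=0$. If $m_1=m_2$, then

$$(u_1,\not\epsilon\,u_2)=m_1^{-1}\big(x_1,(2\epsilon\cdot p_2+\not k\not\epsilon)x_2\big).$$

Here $k\cdot p_2=0$. A totally null plane is its own orthogonal complement and $p_2$ is not null, so $\epsilon\cdot p_2\neq0$. The trace gives $a=0$, and again $b=0$. The opposite helicity treats $d'_r$.

*The cubic couplings—* The three-point condition is therefore a set of matrix identities, valid for each spinor structure separately:

$$K_1^T\mathcal O^*K_2=\mathcal O,\qquad \mathcal N^*K_2=\mathcal N,\qquad K_1,K_2\in\{K,K'\}. \tag{11}$$

By (1), $\mathcal F^*=\Pi_-\mathcal F^*\Pi_-$ and $\mathcal N^*=\mathcal N^*\Pi_-$. Projecting (11) with $\Pi_-$ gives

$$(\Pi_-K^T\Pi_-)\,\mathcal F^*\,(\Pi_-K\Pi_-)=0,\qquad \mathcal N^*\,(\Pi_-K\Pi_-)=0 .$$

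By (10), $\mathcal F=\mathcal N=0$.

We next produce a solution of (8). The matrix $\Theta=K^*K$ is similar to the positive matrix $K^{1/2}K^*K^{1/2}$. Define

$$K_0=K\Theta^{-1/2}=K^{1/2}\big(K^{1/2}K^*K^{1/2}\big)^{-1/2}K^{1/2},$$

the matrix geometric mean of $K$ and $K'$. It is positive and commutes with $m$. Since $\Theta^*K=K\Theta$,

$$K_0^TK_0=K_0^*K_0=K^*K\,\Theta^{-1}=1 .$$

Now $K'=K\Theta^{-1}$, so (11) gives $\mathcal O^*K(1-\Theta^{-1})=0$. The factor $1+\Theta^{-1/2}$ is invertible, so also $\mathcal O^*K(1-\Theta^{-1/2})=0$. The same argument applies on the left. Thus

$$\mathcal O^*K=\mathcal O^*K'=\mathcal O^*K_0,\qquad K^T\mathcal O^*=K'^T\mathcal O^*=K_0^T\mathcal O^* . \tag{12}$$

Hence $K_0^T\mathcal O^*K_0=\mathcal O$, and $K_0$ solves (8).

*A contact lemma—* Consider two-to-two scattering with $\ell=2$ or $4$ dark legs, any other legs being scalars. Now write $u_i=(1+\not p_i/m_i)x_i$ with $x_i=\Pi_+u_i$, which is arbitrary. Suppose that, as the energy $E\to\infty$ at any fixed generic angle, the amplitudes of the process and its inverse tend to a constant Lorentz invariant form $V(x_1,\dots,x_\ell)$. We claim that (9) implies $V=0$.

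By (1), $T^\star$ as a form in the $\Pi_-u_i$ tends to the conjugate form $V^\star$. Its arguments in (9) are

$$\Pi_-K_iu_i=(\Pi_-K_i\Pi_-)\frac{\not p_ix_i}{m_i}+\Pi_-K_ix_i .$$

Divide (9) by $E^\ell$ at fixed $x_i$, and let $p_i/E$ tend to the null vector $k_i$. The left side tends to zero. So $V^\star$ vanishes on the spinors $w_i=(\Pi_-K_i\Pi_-)\not k_ix_i$.

The $\not k_ix_i$ exhaust the solutions of $\not k_iw=0$ in $\operatorname{ran}\Pi_-$. The $w_i$ do too, because $\Pi_-K_i\Pi_-$ is invertible and acts only on flavour within each chirality.

For fixed flavours and chiralities, Lorentz invariance makes $V^\star$, up to relabelling, one of

$$c\,(w_1,w_2),\qquad c\,(w_1,w_2)(w_3,w_4),\qquad c\,(w_1,w_2)(w_3,w_4)+c'\,(w_1,w_3)(w_2,w_4).$$

The last form occurs for four equal chiralities. For equal chiralities and standard normalisation, $|(w_i,w_j)|^2=|2k_i\cdot k_j|$, which is nonzero at a generic angle. This disposes of the first two forms. The two products in the last have moduli $|2k_1\cdot k_2|$ and $|2k_1\cdot k_3|$, whose ratio varies with the angle. So $c=c'=0$, and $V=0$.

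*The quartic couplings—* Only the $\phi\phi\chi\chi$ and $\chi^4$ terms of $\mathcal R$ remain. Without them, (5) is Hermitian for $K_0$, so its tree amplitudes satisfy (9) with $K_0$ on every dark leg. In $T^\star$, each such leg ends on a vertex $\mathcal O^*$. By (12), these amplitudes therefore satisfy (9) with $K$ and $K'$ as well.

Restoring $\mathcal R$ adds only a contact term to each two-to-two amplitude. That term must then satisfy (9) by itself, and the lemma shows that it vanishes. Hence $\mathcal R=0$, which completes the proof.

## 5. Locality, and the meaning of dimension one

In the unitary theories, with $K$ a solution of (8),

$$\chi=m^{-1/2}\Pi_+K^{-1/2}\Phi,\qquad \chi^\dagger=m^{-1/2}\Pi_-K^{1/2}\Phi .$$

Both are linear in the local Majorana field $\Phi$. Consequently

$$\{\chi(x),\chi(y)\}=\{\chi(x),\chi^\dagger(y)\}=0\qquad\text{for }(x-y)^2<0. \tag{13}$$

This strengthens the locality sought in [2]. It holds in every frame, it includes the Hermitian adjoint, and it survives interactions order by order (in a covariant gauge for charged fields). For $K=1$ the adjoint is $\chi^\dagger=m^{-1}\mathcal D\chi$, which extends the free-field relation of [9].

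Dimension one here describes the propagator of $\chi$ with its dual, and hence the power counting. The two-point function of the free $\chi$ with $\chi^\dagger$ scales with dimension three-half. This cannot be lowered, even by admitting a preferred axis.

To see this, let $\rho$ be a translation covariant operator-valued tempered distribution on a Hilbert space with an invariant vacuum. Assume that it anticommutes with $\rho^\dagger$ at spacelike separation. By the Bochner–Schwartz theorem,

$$Q(f):=\big\langle\{\rho(f),\rho(f)^\dagger\}\big\rangle=\int|\hat f|^2\,d\mu$$

for a positive measure $\mu$, which we assume is nonzero.

Take $f\in C_c^\infty(\mathbb R^4)$ with $\int f=1$, and put $f_\varepsilon(x)=\varepsilon^{-4}f(x/\varepsilon)$. Choose $a$ so large that the translates of $\operatorname{supp}f$ by $(0,a\mathbf n)$, $\mathbf n\in\mathbb Z^3$, are mutually spacelike. Choose $g\in C_c^\infty(\mathbb R^3)$ with $\int|\hat g(\mathbf p)|^2d\mu>0$, and set

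$$G_\varepsilon(x)=(\varepsilon a)^3\sum_{\mathbf n}g(\varepsilon a\mathbf n)\,f_\varepsilon(x^0,\mathbf x-\varepsilon a\mathbf n).$$

Locality removes all cross terms, so

$$Q(G_\varepsilon)=(\varepsilon a)^3\big(\|g\|_2^2+o(1)\big)\,Q(f_\varepsilon).$$

Also $\hat G_\varepsilon(p)\to\hat g(\mathbf p)$ pointwise. Fatou's lemma then gives

$$\liminf_{\varepsilon\to0}\ \varepsilon^3Q(f_\varepsilon)>0 .$$

A scaling law $Q(f_\varepsilon)\sim\varepsilon^{-2\Delta}$ therefore requires $\Delta\ge3/2$.

## 6. Towards a unitary dark sector

*Erebus and a real scalar—* For degenerate Nyx fields, take $\mathcal Dn=(i\not\partial-\phi y)n$ with a Hermitian flavour matrix $y$. In blocks on $W_L\oplus W_R$,

$$S=\begin{pmatrix}0&y^T\\ y&0\end{pmatrix},\qquad S'=\begin{pmatrix}0&y\\ y^T&0\end{pmatrix}=S^*,$$

so (8) holds with $K=1$. For Erebus this gives

$$\mathcal L=\tilde e\,\big[(i\not\partial-y_2\phi)(i\not\partial-y_1\phi)-m^2\big]\,e,\qquad y_1,y_2\in\mathbb R .$$

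The case $y_1=0$ is the model of [9], which is thus unitary to all orders. In general there is a portal term $y_1y_2\phi^2\tilde ee$. Changing its coefficient alone destroys unitarity.

*Shakti—* The transformation $e\to\exp(i\gamma^5\alpha)e$ of [2] rotates $W_L$ and $W_R$ in opposite senses. Its generator is real, so $K=1$ again works. With $D_\mu e=(\partial_\mu+ig\gamma^5A_\mu)e$, the only unitary coupling of Erebus to this gauge field alone is

$$\mathcal L=D^\mu\tilde e\,D_\mu e-m^2\tilde ee-\tfrac{ig}{2}F_{\mu\nu}\,\tilde e\gamma^\mu\gamma^\nu\gamma^5e .$$

The Pauli term, familiar from the squared Dirac operator [11], is compulsory. This explains the failure of minimal coupling found in [9]. The construction works equally for any compact group acting by real orthogonal matrices on $W_L$ and $W_R$.

*The Higgs doublet—* Let $\phi_a$ be the four real components of $H$. Take a left-handed singlet $s$, and right-handed fields $d_a$ that transform like $\phi_a$. Write $[X]^2=(X,X)$ and $r=\sqrt{m_s/m_d}$. For real $y$,

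$$\mathcal L=\tfrac12\sum_a\big[i\gamma^\mu D_\mu d_a-yr\,\phi_as\big]^2+\tfrac12\Big[i\not\partial s-\frac yr\sum_a\phi_ad_a\Big]^2-\tfrac12m_s^2[s]^2-\tfrac12m_d^2\sum_a[d_a]^2$$

has the form (4), with $\mathcal R=0$ and $K=1$. It is electroweak invariant and unitary, which resolves the difficulty raised in [10]. Its image under $\mathcal A$ is a singlet–doublet Majorana model [16].

The portal $y^2r^2H^\dagger H\,[s]^2$ comes with charged partners, and this is unavoidable. If all dark fields are electroweak singlets, $\mathcal Y$ cannot depend on $H$.

*Darkness—* Every unitary theory above is even in $\chi$, although this was not assumed. The lightest dark particle is therefore stable.

The commonly used model has singlet fields, a portal $H^\dagger H\chi\chi$ and a $\chi^4$ term. It can be excluded directly in the broken phase, without the three-point condition. Let $h$ be the physical Higgs boson. The amplitudes for $hh\to\chi\chi$ and $\chi\chi\to\chi\chi$ consist of contact terms and exchanges with scalar propagators and constant vertices. The exchanges vanish as $E\to\infty$ at fixed angle, so the contact lemma forces both couplings to vanish. This holds for every inner product (7), however small the couplings.

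## 7. Concluding remarks

We have found all admissible interactions of mass dimension one fermions that conserve probability: they are given by (4) with $\mathcal R=0$ and (8). The map conjectured in [2] is realised as an exact local change of variables, valid with interactions. It takes the covariant Erebus field to two Dirac fields, and Nyx to two Majorana fields. Each unitary model therefore has the same scattering amplitudes as an ordinary renormalisable theory.

The all-orders statements are perturbative. The classification assumes flat spacetime, the free Lagrangian (2), vertices of dimension at most four, and the two conditions of Section 3. It does not cover indefinite, frame-dependent or non-Fock inner products. A renormalisable four-fermion interaction would require giving up one of these assumptions.

## References

1. D. V. Ahluwalia-Khalilova and D. Grumiller, JCAP 07 (2005) 012, hep-th/0412080.
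2. D. V. Ahluwalia, C.-Y. Lee, D. Schritt and T. F. Watson, *Dark matter and dark gauge fields*, contribution to Dark 2007 (arXiv, December 2007).
3. D. V. Ahluwalia, C.-Y. Lee and D. Schritt, Phys. Lett. B 687 (2010) 248; A. Gillard and B. Martin, Rep. Math. Phys. 69 (2012) 113.
4. D. V. Ahluwalia, J. M. Hoff da Silva and C.-Y. Lee, arXiv:2212.13114; D. V. Ahluwalia, G. B. de Gracia, J. M. Hoff da Silva, C.-Y. Lee and B. M. Pimentel, arXiv:2312.17038.
5. R. Ferro-Hernández, J. Olmos, E. Peinado and C. A. Vaquera-Araujo, arXiv:2311.06466.
6. I. Díaz-Saldaña, A. Gutiérrez-Rodríguez, A. de la C. Rangel-Pantoja and C. A. Vaquera-Araujo, arXiv:2610.19172.
7. C.-Y. Lee, arXiv:1510.04983.
8. J. Espin, *Second-Order Fermions*, arXiv:1509.05914.
9. G. B. de Gracia, R. da Rocha, R. J. Bueno Rogerio and C.-Y. Lee, arXiv:2407.00126; see also arXiv:2511.13951.
10. G. P. de Brito, arXiv:2602.09221.
11. R. P. Feynman and M. Gell-Mann, Phys. Rev. 109 (1958) 193; L. M. Brown, Phys. Rev. 111 (1958) 957; G. Chalmers and W. Siegel, Phys. Rev. D 59 (1999) 045012.
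12. J. Espin and K. Krasnov, arXiv:1308.1278; J. Espin, arXiv:1502.00092.
13. J. M. Hoff da Silva and R. da Rocha, arXiv:0903.2815.
14. S. Weinberg, *The Quantum Theory of Fields*, Vols. I and II (Cambridge University Press, 1995, 1996).
15. J. M. Cornwall, D. N. Levin and G. Tiktopoulos, Phys. Rev. D 10 (1974) 1145.
16. R. Mahbubani and L. Senatore, Phys. Rev. D 73 (2006) 043510.
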